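\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\hk}{\hat\kappa}
\newcommand{\he}{\hat\eta}
\newcommand{\loc}{\mathrm{loc}}

\title{Double free boundary problem for a defaultable corporate bond:\\
a short proof of well-posedness, smoothness and asymptotic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Liang and Brauner priced a defaultable bond subject to credit rating migration by an obstacle problem whose leading coefficient jumps across a level set of the solution. They showed that the problem has a unique solution, that its two free boundaries are $C^\infty$, and that the solution converges to a traveling wave. We give a shorter proof of these results. One comparison principle yields uniqueness and monotonicity. Applied to a rescaled power of the solution, it also yields the second order bounds and the Lipschitz continuity of both free boundaries. Their smoothness then follows from Dirichlet estimates for the heat equation. No theorem on free boundaries is used.

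\medskip\noindent
\textbf{Keywords:} Free boundary problem; Credit rating migration; Comparison principle; Scaling; Traveling wave
\end{abstract}

\section{Introduction}

The holder of a corporate bond faces two credit risks: the issuer may default, and its rating may change. Intensity models treat these events as exogenous jumps, see \cite{JLT}. Structural models, which go back to Merton \cite{M} and Black and Cox \cite{BC}, tie them to the value of the firm. If an event is triggered by the ratio of debt to assets, its location depends on the unknown bond price, and the pricing equation has a free boundary.

Hu, Liang and Wu \cite{HLW} introduced such a model for rating migration. Liang, Wu and Hu \cite{LWH} found its asymptotic traveling wave, and Brauner, Dong, Liang and Lorenzi \cite{BDLL} studied the stability of that wave. Dong, Liang and Brauner \cite{DLB} added default, which produces a second free boundary. They obtained existence, uniqueness and regularity of the solution, smoothness of both boundaries, and convergence to a traveling wave \cite[Theorems 5.1--5.5, 5.7 and 6.1]{DLB}.

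Their proof is the only one we know. It rests on a chain of uniform estimates for a regularized equation and its derivatives, one of which is taken from the theory of American options, and on a study of the approximating migration boundary. Uniqueness comes from Bony's maximum principle. Smoothness is sketched by reduction to results on the American option, Stefan and Verigin problems.

In this paper the regularized equation needs only one energy estimate. Everything else is proved for the solution $v$ itself, using three observations.
\begin{enumerate}
\item After division by the discontinuous coefficient, the equation is in divergence form, and the remaining jump has a favorable sign. This gives a comparison principle, hence uniqueness and $v_t\le0$. The concavity estimate then follows from a first order ordinary differential inequality.
\item For $\lambda>1$, the function $v(\lambda\xi-ct,\lambda^2t)^{1/\lambda}$, with a suitable constant $c$, is a supersolution with the same initial value as $v$. This controls $v_t$ and the speed of both free boundaries.
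\item The speed of each boundary can be read from the normal derivative of a function that vanishes on it. Both boundaries are therefore smoothed by the same Dirichlet estimate.
\end{enumerate}

Several ingredients are borrowed. The regularization, the traveling wave and its use as a lower barrier come from \cite{DLB}, and the monotone passage to the limit $t\to\infty$ follows \cite{LWH,DLB}. Comparison through Kato's inequality \cite{Ka} is standard for filtration equations, see \cite{V}. Bounding a time derivative by comparison with a rescaled solution is an idea of B\'enilan and Crandall \cite{BeC}. Straightening a boundary and iterating Schauder estimates is Schaeffer's method for the Stefan problem \cite{S}. Kriventsov and Soria-Carro \cite{KS} treat a jump in the diffusion coefficient in the same divergence form, and prove by a hodograph transform that flat interfaces are smooth in any dimension. We do not use their results.

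Section 2 recalls the model and states the classical tools. Section 3 constructs the traveling wave. Section 4 contains the comparison principle, the construction of the solution and the estimates. The main results on the solution and its free boundaries are proved in Section 5, and the long-time limit is identified in Section 6.

\section{The Model}

\subsection{The PDE problem}

Let $\sigma_H$ and $\sigma_L$ be the volatilities of the firm in the high and low ratings, $\delta$ the credit discount rate, and $\gamma$ the migration threshold. As in \cite{DLB}, assume
\[
0<a_H:=\tfrac12\sigma_H^2<\delta<a_L:=\tfrac12\sigma_L^2,\qquad 0<\gamma<1 .
\]
Thus $c_L:=\delta/a_L<1<c_H:=\delta/a_H$. With firm value $S$, interest rate $r$ and time to maturity $t$, the bond price is $Se^{-\delta t}v(\xi,t)$, where $\xi=\log S+(r-\delta)t$. Put $a(s)=a_H$ for $s<\gamma$ and $a(s)=a_L$ for $s\ge\gamma$, and
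\[
Dv=v_{\xi\xi}+v_\xi,\qquad \LL v=-v_t+a(v)Dv+\delta(v_\xi+v).
\]
The problem for $v$ is
\begin{equation}\label{P}
\min\{\LL v,\,1-v\}=0\quad\text{for }\xi\in\R,\ t>0,\qquad v(\xi,0)=v_0(\xi):=\min\{1,e^{-\xi}\}.
\end{equation}
Its \emph{default boundary} and \emph{transit boundary} are
\[
\hk(t)=\inf\{\xi: v(\xi,t)<1\},\qquad \he(t)=\inf\{\xi: v(\xi,t)<\gamma\}.
\]

Let $X_T$ be the space of bounded continuous functions on $\R\times[0,T]$ that belong to $W^{2,1}_{2,\loc}(\R\times(0,T))$. A function $v\in X_T$ is a \emph{subsolution} if $v\le1$ and $\LL v\ge0$ a.e. It is a \emph{supersolution} if $\LL v\le0$ a.e.\ in $\{v<1\}$. It solves the equation in \eqref{P} exactly when it is both. For functions defined for all $t\ge0$, these terms refer to every $T$. We write $Q_\rho=(-\rho,\rho)\times(0,\rho^2)$.

\subsection{Classical tools}

If $v\in W^{2,1}_{2,\loc}$, then $v_t$, $v_\xi$ and $v_{\xi\xi}$ vanish a.e.\ on each level set of $v$. Moreover, Kato's inequality $(v^+)_{\xi\xi}\ge 1_{\{v>0\}}v_{\xi\xi}$ holds in distributions. On a bounded rectangle, $W^{2,1}_2$ embeds compactly in the continuous functions, and $W^{2,1}_q$ with $q>6$ embeds in the parabolic H\"older space $C^{3/2,3/4}$; see \cite[Ch.~II, Lemma 3.3]{LSU}.

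We also need boundary regularity for the heat equation. Let $\Sigma=[0,x_0)\times(0,\infty)$. For non-integer $\alpha>0$, let $\CC^\alpha$ consist of the functions that are $C^{\alpha,\alpha/2}$ on compact subsets of $\Sigma$. This is an algebra. If $Z\in\CC^{\alpha+1}$, then $Z_x\in\CC^\alpha$, and so is the function $(x,t)\mapsto Z_x(0,t)$.

\begin{lemma}\label{heat}
Let $Z\in C(\Sigma)$ be constant on $\{x=0\}$, and let $Z_t-Z_{xx}=F$ in distributions for $x>0$.
\begin{enumerate}
\item[(a)] If $F\in L^q_\loc(\Sigma)$ for all $q<\infty$, then $Z\in W^{2,1}_{q,\loc}(\Sigma)$ for all $q<\infty$. In particular $Z\in\CC^{3/2}$.
\item[(b)] If $F\in\CC^\alpha$, then $Z\in\CC^{\alpha+2}$.
\end{enumerate}
\end{lemma}

This is the local form of the $L^q$ and Schauder theorems \cite[Ch.~IV, Theorems 9.1 and 5.2]{LSU}. To localize, cut off $F$ near a given point and solve the Dirichlet problem with zero data. Near that point, $Z$ differs from this solution by a caloric function that is constant on $\{x=0\}$, hence smooth by odd reflection.

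\section{Traveling Wave Solution}

The wave profile is a function $K\in C^1(\R)$, with two points $\kappa^*<\eta^*$, such that
\begin{equation}\label{TW}
\left\{
\begin{aligned}
&K=1\ \text{ on }(-\infty,\kappa^*],\qquad K(\eta^*)=\gamma,\qquad \lim_{\xi\to+\infty}e^\xi K(\xi)=1,\\
&DK+c_L(K'+K)=0\ \text{ on }(\kappa^*,\eta^*),\qquad DK+c_H(K'+K)=0\ \text{ on }(\eta^*,\infty).
\end{aligned}\right.
\end{equation}
The function
\[
\Psi(x)=\frac{e^{-c_Lx}-c_Le^{-x}}{1-c_L},\qquad x\ge0,
\]
decreases strictly from $1$ to $0$ and satisfies $\Psi+\Psi'=e^{-c_Lx}$.

\begin{theorem}\label{wave}
System \eqref{TW} has exactly one solution. It satisfies $0<K\le v_0$, and $K'<0$ on $(\kappa^*,\infty)$. It is a stationary solution of the equation in \eqref{P}.
\end{theorem}

\begin{proof}
For $k=K+K'$, the two equations read $k'=-c_Lk$ and $k'=-c_Hk$, with $k(\kappa^*)=1$. Hence $K=\Psi(\xi-\kappa^*)$ on $[\kappa^*,\eta^*]$, and $\eta^*-\kappa^*=\ell:=\Psi^{-1}(\gamma)$. Beyond $\eta^*$ we have $k=e^{-c_L\ell-c_H(\xi-\eta^*)}$. Since $(e^\xi K)'=e^\xi k$, the condition at infinity becomes
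\[
e^{\eta^*}\Big(\gamma+\frac{e^{-c_L\ell}}{c_H-1}\Big)=1 .
\]
This determines $\eta^*$, $\kappa^*$ and $K$, and the function so defined solves \eqref{TW}. As $k>0$, the function $e^\xi K$ is positive and increases to $1$. As $(e^\xi K')'=e^\xi k'<0$ a.e.\ beyond $\kappa^*$, we have $K'<0$ there. Thus $0<K\le v_0$, with $\LL K=0$ a.e.\ on $(\kappa^*,\infty)$ and $\LL K=\delta$ on $(-\infty,\kappa^*)$.
\end{proof}

\section{Comparison Principle and Regularized Cauchy Problem}

Set $b(s)=\int_0^s d\tau/a(\tau)$ and $\phi(\xi)=1/\cosh\xi$. Note that $|\phi'|\le\phi$ and $|\phi''|\le\phi$.

\subsection{The comparison principle}

\begin{lemma}\label{comp}
Let $v_1\in X_T$ be a subsolution and $v_2\in X_T$ a supersolution. If $v_1\le v_2$ at $t=0$, then $v_1\le v_2$ in $\R\times[0,T]$.
\end{lemma}

\begin{proof}
We have $\delta s/a(s)=\delta b(s)-\mu1_{\{s\ge\gamma\}}$ with $\mu=\gamma(c_H-c_L)>0$. Hence every $v\in X_T$ satisfies
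\[
\frac{\LL v}{a(v)}=-b(v)_t+Dv+\delta\big(b(v)_\xi+b(v)\big)-\mu1_{\{v\ge\gamma\}}\quad\text{a.e.}
\]
Let $z=v_1-v_2$ and $\zeta=b(v_1)-b(v_2)$. These have the same sign, and $z^+\le a_L\zeta^+$. On $\{z>0\}$ we have $v_2<1$, so $\LL v_1\ge0\ge\LL v_2$; also $1_{\{v_1\ge\gamma\}}\ge1_{\{v_2\ge\gamma\}}$. Subtraction gives $\zeta_t\le Dz+\delta(\zeta_\xi+\zeta)$ a.e.\ on this set. By Kato's inequality,
\[
(\zeta^+)_t\le D(z^+)+\delta\big((\zeta^+)_\xi+\zeta^+\big)\quad\text{in distributions.}
\]
Since $z^+$ and $\zeta^+$ are bounded, we may test with $\phi$:
\[
\frac d{dt}\int_\R\zeta^+\phi\le\int_\R z^+(\phi''-\phi')+\delta\int_\R\zeta^+(\phi-\phi')\le2(a_L+\delta)\int_\R\zeta^+\phi .
\]
The last integral is continuous in $t$ and vanishes at $t=0$. By Gronwall's lemma it vanishes for all $t$.
\end{proof}

\subsection{The regularized problem}

\begin{proposition}\label{exist}
Problem \eqref{P} has a solution on $\R\times[0,\infty)$.
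\end{proposition}

\begin{proof}
Choose a smooth $a_\e:\R\to[a_H,a_L]$ equal to $a$ outside $(\gamma-\e,\gamma)$. Choose a smooth nondecreasing $\beta_\e$ that vanishes on $(-\infty,1-\e]$, with $\beta_\e(1)=C_0\ge\delta$. Let $v_{0,\e}$ be a mollification of $v_0$. The uniformly parabolic equation
\begin{equation}\label{reg}
v_t=a_\e(v)Dv+\delta(v_\xi+v)-\beta_\e(v)
\end{equation}
has smooth coefficients, and its zero order term $g$ satisfies $sg(s)\le\delta s^2$. By \cite[Ch.~V, Theorem 8.1]{LSU} and Schauder estimates, it has a smooth solution $v_\e$ with initial value $v_{0,\e}$, bounded with all its derivatives on each $\R\times[0,T]$. The maximum principle gives $0\le v_\e\le1$, so $0\le\beta_\e(v_\e)\le C_0$.

Drop the index $\e$ for a moment. By \eqref{reg} and Young's inequality,
\[
\frac12\frac d{dt}\int_\R v_\xi^2\phi=-\int_\R v_t\,(v_{\xi\xi}\phi+v_\xi\phi')\le-\frac{a_H}2\int_\R v_{\xi\xi}^2\phi+C\int_\R(1+v_\xi^2)\phi ,
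\]
with $C$ independent of $\e$. Gronwall's lemma and \eqref{reg} now bound $v_\e$ in $W^{2,1}_2$ on every bounded rectangle of $\R\times[0,\infty)$. A subsequence converges on these rectangles, uniformly and weakly in $W^{2,1}_2$, to a function $v$ with $0\le v\le1$ and $v(\cdot,0)=v_0$.

Near a point where $v\notin\{\gamma,1\}$, equation \eqref{reg} has constant coefficients for small $\e$, so $\LL v=0$ there. On $\{v=1\}$ we have $\LL v=\delta$ a.e. It remains to show that $\{v=\gamma\}$ is a null set. Let $b_\e(s)=\int_0^sd\tau/a_\e(\tau)$. On a compact subset of $\{\gamma/2<v<1\}$, for small $\e$,
\[
b_\e(v_\e)_t-\delta\, b_\e(v_\e)_\xi-Dv_\e=\frac{\delta v_\e}{a_\e(v_\e)}\ge\frac{\delta\gamma}{2a_L}.
\]
Since $b_\e\to b$ uniformly, the function $b(v)_t-\delta b(v)_\xi-Dv$ obeys the same lower bound in distributions, hence a.e., in $\{\gamma/2<v<1\}$. But it vanishes a.e.\ on $\{v=\gamma\}$. So that set is null.
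\end{proof}

\subsection{Estimates on the solution}

From now on $v$ is this solution, and
\[
u=e^\xi v,\qquad w=v+v_\xi,\qquad\text{so that}\quad u_\xi=e^\xi w,\quad w_\xi=Dv .
\]
Constants $C$ depend only on $a_H$, $a_L$, $\delta$ and $\gamma$.

\begin{lemma}\label{order}
We have $K\le v\le v_0$, and $v$ is nonincreasing in $\xi$ and in $t$. Moreover, $u<1$ for $t>0$, and
\begin{equation}\label{tail}
1-u(\xi,t)\le Ct/\xi^2\qquad\text{for }\xi>0,\ 0<t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{comp} gives $K\le v$. The other barriers are Black--Scholes prices. For constants $A>0$, $d\ge0$ and a Brownian motion $W$, let
\[
M(\xi,t)=\mathbb E\min\big\{e^{-\xi},\,e^{(d-A)t+\sqrt{2A}\,W_t}\big\}\le e^{dt}.
\]
Then $M(\cdot,0)=v_0$ and $M_t=A\,DM+d(M+M_\xi)$. We have $DM\le0$ because $M$ is concave in $e^{-\xi}$, and $M+M_\xi\ge0$ because $e^\xi M$ increases with $\xi$. Since
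\[
\LL M=(a(M)-A)DM+(\delta-d)(M+M_\xi),
\]
the choice $(A,d)=(a_H,\delta)$ gives a supersolution, and $(A,d)=(a_L,0)$ gives a subsolution. The first shows that $u<1$ for $t>0$, hence $v\le v_0$. The second shows that $1-u\le\mathbb P(a_Lt-\sqrt{2a_L}\,W_t>\xi)$, and Chebyshev's inequality gives \eqref{tail}. Finally, for $h>0$, both $v(\xi+h,t)$ and $v(\xi,t+h)$ are solutions with initial values at most $v_0$. So they are at most $v$.
\end{proof}

Consequently $\hk$ and $\he$ are nonincreasing, $v(\xi,t)=1$ exactly when $\xi\le\hk(t)$, and
\begin{equation}\label{range}
\kappa^*\le\hk(t)\le\hk(0)=0,\qquad \eta^*\le\he(t)\le\he(0)=\log(1/\gamma).
\end{equation}

\begin{lemma}\label{concave}
For a.e.\ $t>0$, the function $w(\cdot,t)$ is nonincreasing, $0<w\le1$, and
\begin{equation}\label{slope}
e^{\kappa^*-\xi}(1-v)\le-v_\xi\le v .
\end{equation}
In particular $Dv\le0$ a.e. Moreover, $\hk(t)\to0$ as $t\to0$.
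\end{lemma}

\begin{proof}
For a.e.\ $t>0$, the function $w(\cdot,t)$ is locally absolutely continuous and equals $1$ on $(-\infty,\hk(t)]$. Beyond $\hk(t)$, the equation reads
\[
a(v)w_\xi+\delta w=v_t\le0 .
\]
Thus $w\exp\big(\int_{\hk(t)}^\xi\delta/a(v)\big)$ is nonincreasing there. If $w\le0$ at some point, then $u_\xi\le0$ from that point on. This is impossible, since $e^\xi K\le u<1$ and $e^\xi K\to1$. Hence $w>0$, and $w_\xi\le-c_Lw$ beyond $\hk(t)$. This proves the claims on $w$ and the upper bound in \eqref{slope}.

Since $(e^\xi v_\xi)_\xi=e^\xi Dv\le0$, we have for $\xi>\kappa^*$
\[
1-v(\xi,t)=\int_{\kappa^*}^\xi e^{-s}\big(-e^sv_\xi(s,t)\big)\,ds\le-e^{\xi-\kappa^*}v_\xi(\xi,t).
\]
This is the lower bound in \eqref{slope}, which is trivial for $\xi\le\kappa^*$.

Finally, $w\le e^{-c_L(\xi-\hk(t))}$ integrates to $v\le\Psi(\xi-\hk(t))$ for $\xi\ge\hk(t)$. So $v(0,t)\le\Psi(-\hk(t))$ for a.e.\ $t$. As $v(0,t)\to1$ when $t\to0$ and $\hk$ is monotone, $\hk(t)\to0$.
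\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{scale}
For every $\lambda>1$,
\begin{equation}\label{S1}
v(\xi,t)^\lambda\le v\big(\lambda\xi-\lambda(\lambda-1)a_Lt,\ \lambda^2t\big).
\end{equation}
Consequently,
\begin{equation}\label{S2}
0\le-2t\,v_t\le-v\log v+(\xi-a_Lt)\,v_\xi\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Write $v=e^{-f}$ and $\Gamma[f]=f_{\xi\xi}+f_\xi(1-f_\xi)=-Dv/v$. Then
\begin{equation}\label{log}
\LL v/v=f_t-a(v)\Gamma[f]+\delta(1-f_\xi).
\end{equation}
By Lemma \ref{concave}, $p:=f_\xi\in[0,1]$ and $\Gamma:=\Gamma[f]\ge0$. Define
\[
\tilde f(\xi,t)=\lambda^{-1}f\big(\lambda\xi-\lambda(\lambda-1)a_Lt,\ \lambda^2t\big),\qquad\tilde v=e^{-\tilde f}.
\]
Then $\tilde v\in X_T$ for every $T$, because $v\ge K>0$ and $v_\xi$ is bounded. Also $\tilde v(\cdot,0)=v_0$, because $f(\xi,0)=\xi^+$. Below, $v$, $f_t$, $p$ and $\Gamma$ are evaluated at the rescaled point. We have
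\[
\tilde f_\xi=p,\qquad\Gamma[\tilde f]=\lambda\Gamma-(\lambda-1)p(1-p),\qquad\tilde f_t=\lambda f_t-(\lambda-1)a_Lp .
\]
Where $\tilde v<1$, we have $v<1$ and so $f_t=a(v)\Gamma-\delta(1-p)$. Formula \eqref{log}, applied to $\tilde v$, gives there
\[
\LL\tilde v/\tilde v=\lambda\big(a(v)-a(\tilde v)\big)\Gamma-(\lambda-1)\big[\delta(1-p)+p\big(a_L-a(\tilde v)(1-p)\big)\big].
\]
The first term is nonpositive because $\tilde v=v^{1/\lambda}\ge v$, and the square bracket is nonnegative. So $\tilde v$ is a supersolution, and Lemma \ref{comp} gives \eqref{S1}, that is, $\tilde f\le f$.

Divide $\tilde f-f$ by $\lambda-1$ and let $\lambda\downarrow1$. This yields $2tf_t+(\xi-a_Lt)f_\xi\le f$ in distributions, hence a.e. Multiplication by $v$ gives \eqref{S2}.
\end{proof}

\section{Main Results}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{main}
Problem \eqref{P} has a solution $v$ on $\R\times[0,\infty)$, and for each $T$ it is the only solution in $X_T$. Moreover:
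\begin{enumerate}
\item[(i)] $v$ and $v_\xi$ are bounded, $v\in W^{2,1}_\infty\big((\R\times(0,\infty))\setminus\overline Q_\rho\big)$ for every $\rho>0$, and $v_\xi$ is continuous for $t>0$;
\item[(ii)] $0<K\le v\le\min\{1,e^{-\xi}\}$, and in particular $v=1$ for $\xi\le\kappa^*$;
\item[(iii)] $-1\le v_\xi\le0$, $\ 0<v+v_\xi\le1$ and \eqref{slope} hold for all $t>0$, while $v_t\le0$ and $v_{\xi\xi}+v_\xi\le0$ hold a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Proposition \ref{exist}, uniqueness follows from Lemma \ref{comp}, and (ii) is in Lemma \ref{order}.

We bound $v_t$. Let $E=-v\log v+\xi v_\xi$. By \eqref{S2} and \eqref{slope},
\[
|v_t|\le\frac E{2t}+\frac{a_L}2 .
\]
Since $-1\le v_\xi\le0$ and $v_\xi=0$ for $\xi<\kappa^*$, we have $E\le1+|\kappa^*|$. So $|v_t|\le C(1+1/t)$.

Now let $\xi>0$ and $t\le1$, and write $E=-e^{-\xi}u\log u+\xi w$. The first term is at most $1-u(\xi,t)$. Since $w$ is positive and nonincreasing,
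\[
\frac\xi2\,w(\xi,t)\le\int_{\xi/2}^\xi e^sw(s,t)\,ds\le1-u(\xi/2,t).
\]
By \eqref{tail}, $E\le Ct/\xi^2$, and so $|v_t|\le C(1+\xi^{-2})$.

For $\xi\le-\rho$ and small $t$ we have $v=1$, because $\hk(t)\to0$. These three facts bound $v_t$ outside $\overline Q_\rho$. The equation then bounds $v_{\xi\xi}$ on $\{v<1\}\setminus\overline Q_\rho$, and $v_{\xi\xi}=0$ a.e.\ on $\{v=1\}$. Continuity of $v_\xi$ follows by embedding, and (i) is proved.

By this continuity, \eqref{slope} holds and $w(\cdot,t)$ is nonincreasing with values in $[0,1]$ for every $t>0$. A zero of $w$ would make $u(\cdot,t)$ constant on a half-line, contradicting $e^\xi K\le u<1$. With Lemmas \ref{order} and \ref{concave}, this proves (iii).
\end{proof}

\begin{remark}
The uniqueness class of \cite[Theorem 5.2]{DLB} lies in $X_T$. Indeed, its members are bounded, continuous away from the origin, and uniformly Lipschitz in $\xi$. The concavity and growth hypotheses of that theorem are not needed here.

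Theorem 5.1(i) of \cite{DLB} expresses the regularity in (i) through weak-$*$ convergence of the approximations used there. We have obtained the same spaces for $v$ directly, and we neither need nor prove $W^{2,1}_\infty$ bounds for approximations. The proof of Proposition \ref{exist} does apply to the family of \cite{DLB}, whose initial values are also smooth, uniformly Lipschitz, valued in $[0,1]$ and uniformly convergent to $v_0$. That family therefore converges to $v$ locally uniformly and weakly in $W^{2,1}_{2,\loc}$.
\end{remark}

\subsection{Properties of the free boundaries}

\begin{theorem}\label{lip}
The functions $\hk$ and $\he$ are continuous and nonincreasing on $[0,\infty)$, satisfy \eqref{range}, and obey $\he-\hk\ge\log(1/\gamma)$. For $t>0$,
\[
v=1\ \text{ if }\xi\le\hk(t),\qquad \gamma<v<1\ \text{ if }\hk(t)<\xi<\he(t),\qquad v<\gamma\ \text{ if }\xi>\he(t),
\]
and $v_\xi<0$ for $\xi>\hk(t)$. Moreover, $\he$ is Lipschitz on $[0,\infty)$ and $\hk$ is locally Lipschitz on $(0,\infty)$.
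\end{theorem}

\begin{proof}
The sign of $v_\xi$, and with it the description of the three regions, follows from \eqref{slope}. Since $u$ is nondecreasing in $\xi$, we have $e^{\hk(t)}\le\gamma e^{\he(t)}$, which is the separation.

Taking $\xi=\hk(t)$ in \eqref{S1} gives $\hk(\lambda^2t)\ge\lambda\hk(t)-\lambda(\lambda-1)a_Lt$. Hence
\[
0\le\hk(t)-\hk(\lambda^2t)\le(\lambda-1)\big(|\kappa^*|+\lambda a_Lt\big),
\]
so $\hk$ is locally Lipschitz for $t>0$. It is continuous at $0$ by Lemma \ref{concave}.

The set $\{v\le\gamma\}$ misses $\overline Q_\rho$ for small $\rho$, so $v$ is Lipschitz in $t$ on it. For $0\le t<t'$, we obtain from \eqref{slope} and \eqref{range}
\[
(1-\gamma)\gamma e^{\kappa^*}\big(\he(t)-\he(t')\big)\le\gamma-v(\he(t),t')=v(\he(t),t)-v(\he(t),t')\le C(t'-t).\qedhere
\]
\end{proof}

Off the two curves, $v$ is constant or solves an equation with constant coefficients, so it is smooth for $t>0$. Across them, $v$ and $v_\xi$ are continuous. Thus $v$ is a classical solution of the free boundary problem.

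We now straighten the curves. Let $s$ be one of them, and consider an adjacent region in which $a(v)=\nu^2$. Take $\nu>0$ if the region lies to the right of $s$, and $\nu<0$ if it lies to the left. Let $z$ be one of $v$, $v_\xi$, $v_t$; all three solve the same linear equation there. Then $Y(x,t)=z(s(t)+\nu x,t)$ satisfies
\begin{equation}\label{flat}
Y_t-Y_{xx}=\nu^{-1}\big(\nu^2+\delta+s'(t)\big)Y_x+\delta Y,\qquad 0<x<x_0:=\frac{\log(1/\gamma)}{\sqrt{a_L}} .
\end{equation}
This holds a.e.\ and in distributions, since $s$ is locally Lipschitz. We use Lemma \ref{heat} with this $x_0$.

\subsubsection*{The default boundary}

\begin{theorem}\label{smoothk}
$\hk\in C^\infty((0,\infty))$.
\end{theorem}

\begin{proof}
Take $s=\hk$ and $\nu=\sqrt{a_L}$. Let $V$, $P$, $R$ be the transforms of $v$, $v_\xi$, $v_t$. The function $P$ is continuous on $\Sigma$ and vanishes at $x=0$. By \eqref{S2}, $R$ also extends continuously by $0$ to $x=0$. For $x>0$, the equation for $v$ and the chain rule give
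\begin{equation}\label{PR}
R=\nu P_x+(\nu^2+\delta)P+\delta V,\qquad \nu P_t=R_x+\hk'P_x .
\end{equation}
Since $P_x$ is locally bounded on $\Sigma$, \eqref{flat} and Lemma \ref{heat}(a) give $P\in W^{2,1}_{q,\loc}(\Sigma)$ for all $q$. By the first identity in \eqref{PR}, $R_x\in L^q_\loc(\Sigma)$ for all $q$, so Lemma \ref{heat}(a) applies to $R$ as well. Thus $P,R\in\CC^{3/2}$.

At $x=0$, the first identity gives $P_x=-\delta/\nu$. Integrate the second over an arbitrary compact time interval and let $x\to0$. The left side tends to zero, and therefore
\begin{equation}\label{kspeed}
\hk'(t)=\frac\nu\delta\,R_x(0,t)\quad\text{a.e.}
\end{equation}
Suppose $R\in\CC^{\alpha+1}$, as is true for $\alpha=1/2$. By \eqref{kspeed}, $\hk'\in\CC^\alpha$. The right side of \eqref{flat} for $R$ is then in $\CC^\alpha$, and Lemma \ref{heat}(b) gives $R\in\CC^{\alpha+2}$. By induction, $R$ and $\hk$ are smooth.
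\end{proof}

\subsubsection*{The transit boundary}

\begin{theorem}\label{smoothe}
$\he\in C^\infty((0,\infty))$.
\end{theorem}

\begin{proof}
Take $s=\he$, with $\nu_+=\sqrt{a_H}$ on the right and $\nu_-=-\sqrt{a_L}$ on the left. Let $V^\pm$ and $P^\pm=V^\pm_x/\nu_\pm$ be the transforms of $v$ and $v_\xi$. Both sides now live on the same strip $\Sigma$, and we set
\[
Z=P^+-P^- .
\]
At $x=0$ we have $V^\pm=\gamma$ and $P^\pm=p(t):=v_\xi(\he(t),t)<0$, so $Z=0$. Equation \eqref{flat} gives
\begin{align}
V^\pm_t-V^\pm_{xx}&=F^\pm:=(\nu_\pm^2+\delta+\he')P^\pm+\delta V^\pm,\label{V}\\
Z_t-Z_{xx}&=\frac{F^+_x}{\nu_+}-\frac{F^-_x}{\nu_-}.\label{Z}
\end{align}
The right sides are locally bounded on $\Sigma$, because $v_{\xi\xi}$ and $\he'$ are. By Lemma \ref{heat}(a), $V^\pm,Z\in\CC^{3/2}$.

Since $V^\pm_{xx}=\nu_\pm P^\pm_x$, equation \eqref{V} implies
\[
\Big(\frac{V^+}{\sqrt{a_H}}+\frac{V^-}{\sqrt{a_L}}\Big)_t=Z_x+\frac{F^+}{\sqrt{a_H}}+\frac{F^-}{\sqrt{a_L}} .
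\]
Integrate in time and let $x\to0$ as before. The left side tends to zero, and solving for $\he'$ gives
\begin{equation}\label{espeed}
\he'(t)=-\delta-\sqrt{a_Ha_L}-\frac1{p(t)}\Big(\delta\gamma+\frac{\sqrt{a_Ha_L}}{\sqrt{a_H}+\sqrt{a_L}}\,Z_x(0,t)\Big)\quad\text{a.e.}
\end{equation}
Suppose $V^\pm,Z\in\CC^{\alpha+1}$, as is true for $\alpha=1/2$. Then $p\in\CC^\alpha$, and \eqref{espeed} gives $\he'\in\CC^\alpha$. So $F^\pm\in\CC^\alpha$, and Lemma \ref{heat}(b) applied to \eqref{V} gives $V^\pm\in\CC^{\alpha+2}$. Since $\he'$ does not depend on $x$, it follows that $F^\pm_x\in\CC^\alpha$. Lemma \ref{heat}(b) applied to \eqref{Z} then gives $Z\in\CC^{\alpha+2}$. By induction, $\he$ is smooth.
\end{proof}

\section{Asymptotic Convergence}

By Lemma \ref{order}, $v(\cdot,t)$ decreases as $t\to\infty$ to a function $\bar K$ with $K\le\bar K\le v_0$. By Theorem \ref{main}(i), $v_\xi$ and $v_{\xi\xi}$ are bounded uniformly for $t\ge1$, so the convergence holds in $C^1_\loc(\R)$. It is uniform on $\R$, because $v=1$ for $\xi\le\kappa^*$ and $0\le v\le e^{-\xi}$.

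The limit inherits \eqref{slope}. Hence there are $\bar\kappa<\bar\eta$ such that $\bar K=1$ on $(-\infty,\bar\kappa]$, $\bar K$ decreases strictly afterwards, and $\bar K(\bar\eta)=\gamma$. On a compact subinterval of $(\bar\kappa,\bar\eta)$ or of $(\bar\eta,\infty)$, the function $v$ solves the equation with coefficient $a_L$ or $a_H$, respectively, for all large $t$. Letting $n\to\infty$ in $v(\xi,t+n)$, we find that $\bar K$ solves the two differential equations in \eqref{TW}. Also $e^\xi\bar K\to1$ at $+\infty$, since $K\le\bar K\le e^{-\xi}$. Theorem \ref{wave} gives $\bar K=K$.

Finally, if $\xi>\kappa^*$, then $K(\xi)<1$, so $\hk(t)<\xi$ for large $t$. Together with \eqref{range}, this shows that $\hk(t)\to\kappa^*$. The same argument at level $\gamma$ applies to $\he$. We have proved the following theorem.

\begin{theorem}
The solution satisfies $\sup_{\xi\in\R}|v(\xi,t)-K(\xi)|\to0$ as $t\to\infty$. Moreover, $\hk(t)\downarrow\kappa^*$ and $\he(t)\downarrow\eta^*$.
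\end{theorem}

\begin{thebibliography}{99}
\bibitem{BeC} Ph.~B\'enilan, M.~G.~Crandall, Regularizing effects of homogeneous evolution equations, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.
\bibitem{BC} F.~Black, J.~C.~Cox, Valuing corporate securities: some effects of bond indenture provisions, J. Finance 31 (1976) 351--367.
\bibitem{BDLL} C.-M.~Brauner, Y.~Dong, J.~Liang, L.~Lorenzi, Stability of traveling wave solutions in a credit rating migration free boundary problem, arXiv:2401.00198.
\bibitem{DLB} Y.~Dong, J.~Liang, C.-M.~Brauner, Double free boundary problem for defaultable corporate bond with credit rating migration risks and their asymptotic behaviors, arXiv:2301.10898.
\bibitem{HLW} B.~Hu, J.~Liang, Y.~Wu, A free boundary problem for corporate bond with credit rating migration, J. Math. Anal. Appl. 428 (2015) 896--909.
\bibitem{JLT} R.~A.~Jarrow, D.~Lando, S.~M.~Turnbull, A Markov model for the term structure of credit risk spreads, Rev. Financ. Stud. 10 (1997) 481--523.
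\bibitem{Ka} T.~Kato, Schr\"odinger operators with singular potentials, Israel J. Math. 13 (1972) 135--148.
\bibitem{KS} D.~Kriventsov, M.~Soria-Carro, A parabolic free transmission problem: flat free boundaries are smooth, arXiv:2402.16805.
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, N.~N.~Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.
\bibitem{LWH} J.~Liang, Y.~Wu, B.~Hu, Asymptotic traveling wave solution for a credit rating migration problem, J. Differential Equations 261 (2016) 1017--1045.
\bibitem{M} R.~C.~Merton, On the pricing of corporate debt: the risk structure of interest rates, J. Finance 29 (1974) 449--470.
\bibitem{S} D.~G.~Schaeffer, A new proof of the infinite differentiability of the free boundary in the Stefan problem, J. Differential Equations 20 (1976) 266--269.
\bibitem{V} J.~L.~V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford Univ. Press, 2007.
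\end{thebibliography}

\end{document}
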